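# Stable equilibria of Wasserstein gradient flows of Maximum Mean Discrepancy with energy kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether gradient descent on the squared Maximum Mean Discrepancy (MMD) with kernel $-|z|^q$ on $\mathbb R^d$ can be trapped away from its target. For $2<d+q\le4$, we prove that the target is the only second-order stable critical point, singular or not. The only hypothesis is finiteness of the $q$-th moments. In particular, this settles the three-dimensional rigidity question of Rosenzweig, Slepčev and Wang.

For the energy distance in $\mathbb R^3$, we make the theorem quantitative. For a class of targets containing all finite Gaussian mixtures, every stable $N$-particle configuration has squared MMD $N^{-4/3+o(1)}$, which is the exponent of the global minimum. The particle flow converges to such a configuration from almost every initial condition. For every bounded target with finite second moment, the continuum flow with arbitrarily small viscosity $\varepsilon$ reaches any given accuracy in time $O(\log^2(1/\varepsilon))$, with polynomial dependence on the accuracy.

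## 1. Introduction

MMD gradient flows are used to move a cloud of samples toward a target distribution [AKSG, HWAH]. The objective is not displacement convex, so the basic question is whether descent ends near the target.

Fix a target $\mu\in\mathcal P(\mathbb R^d)$ and the energy kernel $K(z)=-|z|^q$, $0<q<2$. The continuum flow, with an optional viscosity $\varepsilon\ge0$, is
$$\partial_t\rho_t=\nabla\cdot\big(\rho_t\,\nabla K*(\rho_t-\mu)\big)+\varepsilon\Delta\rho_t, \tag{1.1}$$
and the particle flow is
$$\dot x_i=-\frac1N\sum_{j\ne i}\nabla K(x_i-x_j)+\nabla K*\mu(x_i),\qquad 1\le i\le N. \tag{1.2}$$

Rosenzweig, Slepčev and Wang [RSW] constructed both evolutions for $\varepsilon=0$ and showed that they approach critical points. They identify a continuum critical point with $\mu$ when it is absolutely continuous, under additional hypotheses if $d=3$ and $q<1$. Long-time limits may, however, be singular, and for general initial data their results do not say how close the particles come to $\mu$.

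We replace absolute continuity by second-order stability, which is a property the dynamics can supply. There are three contributions.

i. **Rigidity.** For $2<d+q\le4$, there are no spurious stable critical points (Theorem 1.1).

ii. **Particle dynamics.** For the energy distance in $\mathbb R^3$, all stable configurations approximate the target at a polynomial rate. For regular targets the exponent is optimal (Theorem 1.3). For analytic or semialgebraic targets, almost every trajectory ends at such a configuration (Corollary 1.4).

iii. **Long-time behavior.** In the same setting, an exponentially small viscosity suffices for global convergence in polynomial time (Theorem 1.5).

None of these results assumes that the initial state is close to the target. We do not prove unconditional convergence of the inviscid continuum flow; see Section 6.

### 1.1. Background

Let $\mathcal P_r$ be the set of probability measures with finite moment $\mathcal M_r(\rho)=\int|x|^r\,d\rho$. For $\rho,\mu\in\mathcal P_q$, put $g(z)=|z|^{q-2}$ and
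$$u=K*(\rho-\mu),\qquad V=g*(\mu-\rho),\qquad E(\rho)=\mathrm{MMD}_q^2(\rho,\mu)=\frac12\int u\,d(\rho-\mu).$$
The energy vanishes only at $\mu$. If $d+q>2$, then $\Delta u=q(d+q-2)V$ in distributions. Pointwise values of $\nabla u$ are defined by the convolution integral, with $\nabla K(0)=0$. We write $\langle f\rangle_A$ for the average of $f$ over a ball or sphere $A$.

We call $\rho$ a **stable critical point** if
$$g*\rho\le g*\mu<\infty\quad\text{and}\quad\nabla u=0\qquad\rho\text{-a.e.} \tag{1.3}$$
Thus only the trace of the second-order condition $D^2u\ge0$ is required.

For pairwise distinct points $X=(x_1,\dots,x_N)$, let $\mathcal E_N(X)=E(\frac1N\sum_i\delta_{x_i})$. We call $X$ a **stable configuration** if
$$\nabla_{x_i}\mathcal E_N(X)=0\quad\text{and}\quad\Delta_{x_i}\mathcal E_N(X)\ge0\qquad\text{for every }i. \tag{1.4}$$
For bounded $\mu$, the function $\mathcal E_N$ is $C^2$ on collision-free configurations, and every local minimizer there is stable.

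### 1.2. Main results

We begin with the stationary problem.

**Theorem 1.1** (Rigidity of stable critical points). *Let $0<q<2$, $2<d+q\le4$ and $\rho,\mu\in\mathcal P_q(\mathbb R^d)$. If $\rho$ is a stable critical point, then $\rho=\mu$.*

**Corollary 1.2.** *For $d,q$ in this range and $\rho,\mu\in\mathcal P_q$, one has $\rho=\mu$ in each of the following cases.*

1. *$\rho$ is absolutely continuous and $\nabla u=0$ $\rho$-a.e.*
2. *$\mu\in L^\infty$, and $\rho$ is a local minimizer of $E$ for the distance $W_\infty$.*

Part 1 with $d=3$ and $0<q<1$ answers the rigidity question in [RSW, Section 9]. Together with [RSW, Theorem 1.4], it completes the classification: non-target absolutely continuous Lagrangian critical points in $\mathcal P_q$ exist, for some target in $\mathcal P_q$, exactly when $d=1$ and $q<1$.

The remaining results concern the energy distance in three dimensions: $d=3$ and $q=1$.

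**Theorem 1.3** (Stable configurations are nearly optimal).

1. *There is a universal $c>0$ such that, if $\mu\in\mathcal P_2\cap L^\infty$, every stable configuration satisfies $\mathcal E_N(X)\le C_\mu N^{-c}$.*
2. *Suppose that $\mu$ has finite moments of all orders and that $\mu^p$ is Lipschitz for every $p\in(0,1]$. Then, for every $\kappa>0$, every $N$ and every stable configuration,*
$$c_\mu N^{-4/3}\le\inf\mathcal E_N\le\mathcal E_N(X)\le C_{\mu,\kappa}N^{-4/3+\kappa}.$$

Part 2 covers finite mixtures of nondegenerate Gaussians. It also covers finite mixtures of standard compactly supported bump functions, so the support may be disconnected. For comparison, independent sampling gives expected squared MMD of order $N^{-1}$.

**Corollary 1.4** (Almost-everywhere convergence). *Let $\mu\in\mathcal P_2\cap L^\infty$ have a real-analytic or semialgebraic density. For every $N\ge2$ and Lebesgue-almost every initial configuration, the solution of (1.2) converges to a stable configuration. The bounds of Theorem 1.3 therefore apply to its limit.*

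Some exceptional set is needed for stability of the limit, because of the saddles in [RSW, Proposition 1.6]. For the continuum flow, write $\mathscr D(t)=\int|\nabla u_t|^2\,d\rho_t$.

**Theorem 1.5** (Continuum flow). *Let $\mu,\rho_0\in\mathcal P_2\cap L^\infty$ and $0\le\varepsilon\le1$. Set $\Lambda_T=\log(e+\sup_{t\le T}\|\rho_t\|_\infty)$. There are a universal $c>0$ and a constant $C=C(\mu,\rho_0)$ such that*
$$E(\rho_T)\le C\Big(\frac{\Lambda_T^2}{T}+\varepsilon T\Big)^c\qquad\text{whenever }T>0,\ \varepsilon T\le1. \tag{1.5}$$

1. *If $\varepsilon>0$, then $\Lambda_T\le C\log(e/\varepsilon)$ for all $T$, so (1.5) is an unconditional estimate.*
2. *If $\varepsilon=0$, then $E(\rho_t)\to0$ provided that $\Lambda_T=o(\sqrt T)$ or that the trajectory has finite length, $\int_0^\infty\sqrt{\mathscr D}\,dt<\infty$.*

Thus accuracy $\alpha\in(0,1)$ is reached by time $C\alpha^{-1/c}\log^2(e/\varepsilon)$, for all sufficiently small $\varepsilon>0$.

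### 1.3. Prior and related work

The closest work is [RSW], whose numbering we quote from the August 2026 version. Its rigidity proof applies the domination principle to the potentials of $\rho-\mu$, and this is also our first step. The new step is a second application, to the reweighted measures $|\cdot-z|^2\rho$ and $|\cdot-z|^2\mu$. As reported in [DLRR], a revision of [RSW] constructs singular critical shells for the energy distance and derives long-time moment control from second moments. Those shells show that stability cannot be dropped from Theorem 1.1.

Global convergence is known for Coulomb kernels on compact geometries [BV, CCCF]. For more regular kernels, Chizat, Colombo, Colombo and Fernández-Real [CCCF] prove local convergence on the torus for positive regular densities. Lin and Rigollet [LR] prove global convergence to the uniform measure on closed manifolds by an entropy inequality. The volume argument in Section 5 is a localized Lagrangian relative of their computation. Desai, Liu, Roplekar and Rosenzweig [DLRR] reach general targets by adding nonlocal jumps. Noise injection was proposed in [AKSG]. The general mean-field Langevin theory [C] gives relaxation times exponential in $1/\varepsilon$, whereas the time in Theorem 1.5 is logarithmic.

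Sharp quantization rates for *global* minimizers are proved in [CFFM]. The landscape of MMD with adjustable weights is studied in [LKS].

The use of $\Delta u\ge0$ for $W_\infty$-local minimizers goes back to [BCLR]. Lemma 3.1 uses an elementary form of the two-phase principle of Friedland and Hayman [FH]. The function $Y_z$ of Section 3.3 is in the tradition of auxiliary functions for biharmonic maximum principles [M].

### 1.4. Organization of the paper

Section 2 proves rigidity. Section 3 makes the argument quantitative. Sections 4 and 5 treat the particle system and the continuum flow. Section 6 lists open questions.

## 2. Stationary solutions and stable critical points

In this section $2<d+q\le4$. Then $g$ is a Riesz kernel of order $d+q-2\in(0,2]$.

**Lemma 2.1** (Domination principle). *Let $\sigma,\gamma$ be positive Radon measures. If $g*\sigma<\infty$ and $g*\sigma\le g*\gamma$ hold $\sigma$-a.e., then $g*\sigma\le g*\gamma$ everywhere.*

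*Proof.* For $d\ge2$ and $\sigma$ of finite energy, this is [L, Theorems 1.27 and 1.29]. In general, restrict $\sigma$ to $\{|x|\le j,\ g*\sigma\le j\}$ and let $j\to\infty$, as in [RSW, Lemma 5.9]. For $d=1$, regard the measures as supported on a line in $\mathbb R^2$. ∎

**Lemma 2.2** (Reweighting identity). *Let $w_z(x)=|x-z|^2$. At every $y$ with $g*(\rho+\mu)(y)<\infty$, the potentials of $w_z\rho$ and $w_z\mu$ are finite, and*
$$g*(w_z\mu)(y)-g*(w_z\rho)(y)=|y-z|^2V(y)-\frac2q(y-z)\cdot\nabla u(y)+u(y). \tag{2.1}$$

*Proof.* Multiply
$$|x-z|^2=|y-z|^2-2(y-z)\cdot(y-x)+|y-x|^2$$
by $|y-x|^{q-2}$ and integrate against $\mu-\rho$. Each term is bounded by a multiple of $|y-x|^{q-2}+|y-x|^q$. ∎

*Proof of Theorem 1.1.* By Lemma 2.1, $g*\rho\le g*\mu$ everywhere. Hence $V\ge0$ a.e.

Suppose first that $d\le2$. The order $\alpha=d+q-2$ satisfies $\alpha\le q$ and $\alpha<\min\{2,d\}$. By [RSW, Proposition 5.10], a zero-mass measure with finite $\alpha$-moment vanishes if its order-$\alpha$ Riesz potential has one sign. Thus $\rho=\mu$.

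Now let $d=3$, so that $q\le1$. The function $u$ is continuous and subharmonic. For fixed $x_0$ and $x$, the quantity
$$\big\langle|\cdot-x|^q\big\rangle_{\partial B(x_0,R)}-R^q$$
is bounded in absolute value by $|x-x_0|^q$ and tends to zero as $R\to\infty$. The spherical means of $u$ therefore tend to zero, and $u\le0$.

By the Riesz decomposition theorem, $-u$ is a positive multiple of $|\cdot|^{-1}*V$. Consequently,
$$-u=g*\gamma\qquad\text{for a positive Radon measure }\gamma.$$
For $q=1$, $\gamma$ is a multiple of $V\,dx$. For $q<1$, the Riesz composition formula gives a multiple of $(|\cdot|^{-2-q}*V)\,dx$.

Fix $z$. By (1.3) and (2.1),
$$g*(w_z\rho)\le g*(w_z\mu)-u=g*(w_z\mu+\gamma)\qquad\rho\text{-a.e.}$$
Lemma 2.1 extends this inequality to all of $\mathbb R^3$. Using (2.1) again, we obtain
$$\frac2q(y-z)\cdot\nabla u(y)\le|y-z|^2V(y)$$
for every $z$ and every $y$ with $g*\mu(y)<\infty$. Take $z=y-h\nabla u(y)$, divide by $h$ and let $h\downarrow0$. It follows that $\nabla u=0$ a.e. Thus $u$ is constant, $E(\rho)=0$ and $\rho=\mu$. ∎

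*Proof of Corollary 1.2.* In case 1, $u\in W^{2,1}_{\rm loc}$, and $D^2u=0$ a.e. on $\{\nabla u=0\}$ [RSW, Lemmas 5.5 and 5.6]. Both Riesz potentials are finite a.e., so (1.3) holds with equality.

In case 2, translate a fraction $t$ of the mass in a Borel set $A$ by a small vector $h$. Differentiating at $t=0$ gives $\int_A(u(x+h)-u(x))\,d\rho\ge0$. By continuity, each $x\in\operatorname{supp}\rho$ is a local minimum of $u$.

The difference $\langle u\rangle_{\partial B(x,r)}-u(x)$ is an integral of $V$ over $B(x,r)$ against a positive weight. Since $V$ is upper semicontinuous, $V(x)\ge0$. In particular, $g*\rho(x)<\infty$. The bound
$$|K(z+h)-K(z)-h\cdot\nabla K(z)|\le C|h|^2g(z)$$
now shows that $u$ is differentiable at $x$. Hence $\nabla u(x)=0$, and Theorem 1.1 applies. ∎

## 3. Quantitative rigidity for the energy distance

From now on, $d=3$, $q=1$ and $\mu\in\mathcal P_2\cap L^\infty$. Constants may depend on $\mu$.

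### 3.1. Preliminary observations

We have $g=|\cdot|^{-1}$ and
$$|\nabla u|\le2,\qquad\Delta u=2V,\qquad\Delta V=4\pi(\rho-\mu).$$
With $b=\frac{2\pi}3\|\mu\|_\infty$, the function $V+b|\cdot-x|^2$ is subharmonic for every $x$. Since $\mu$ is bounded, $g*(1_A\mu)\le C\mu(A)^{2/3}$. Splitting $\mu$ at radius $|x|/2$ then gives
$$V(x)\le g*\mu(x)\le C(1+|x|)^{-1}. \tag{3.1}$$

The functions $\Phi_w=g(\cdot-w)-g$ satisfy
$$\int\Phi_w\Phi_{w'}=2\pi(|w|+|w'|-|w-w'|)\le4\pi\min\{|w|,|w'|\},\qquad\|\Phi_w\|_{L^2(B_S^c)}\le C|w|S^{-1/2}. \tag{3.2}$$
Since $V=\int\Phi_w\,d(\mu-\rho)(w)$, it follows that
$$E(\rho)=\frac1{4\pi}\int V^2. \tag{3.3}$$

To control tails, write $\hat x=x/|x|$, with $\hat0=0$. For $x\neq0$, set
$$\Gamma(x,w)=1-\hat x\cdot\widehat{x-w}.$$
Then
$$0\le\Gamma(x,w)\le2\min\{1,|w|^2/|x|^2\},\qquad\hat x\cdot\nabla u(x)=\int\Gamma(x,w)\,d(\rho-\mu)(w). \tag{3.4}$$
Moreover, $\Gamma(x,w)+\Gamma(w,x)\ge2-|\hat x-\hat w|$. The mean distance between two independent, identically distributed unit vectors is at most $\sqrt2$. Writing $m(r)=\rho(\{|x|>r\})$, we deduce
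$$\iint_{|x|,|w|>r}\Gamma\,d\rho\,d\rho\ge\frac14m(r)^2, \tag{3.5}$$
and hence
$$\int_{|x|>r}\hat x\cdot\nabla u\,d\rho\ge\frac14m(r)^2-\frac{2\mathcal M_2(\mu)}{r^2}m(r)\ge\frac18m(r)^2-\frac C{r^4}. \tag{3.6}$$

### 3.2. An approximate domination principle

In this subsection and the next, $\sigma$ is a positive measure of mass at most one, supported in a compact set $\Sigma$. The functions $u$ and $V$ are formed with $\sigma$ in place of $\rho$. For parameters $0<\eta\le M$ and $0<s\le\delta\le\frac12$, we assume
$$\begin{gathered}V\le M\ \text{ on }\mathbb R^3,\qquad b\delta^2\le\eta/4,\qquad s\le c_0\,\delta\,(\eta/M)^{14},\\ \langle V\rangle_{B(x,s)}\ge-\eta/4\quad\text{and}\quad|\nabla u(x)|\le M\delta\qquad\text{for }x\in\Sigma.\end{gathered} \tag{H}$$
Here $c_0$ is a small universal constant.

**Lemma 3.1.** *Under* (H), *the following hold.*

(a) *$V(y)\ge-2\eta$ if $\operatorname{dist}(y,\Sigma)\ge2\delta$.*

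(b) *$\langle V^2\rangle_B\le CM^2$ for every ball $B$ of radius at least $\delta$.*

(c) *$|\nabla u(y)|\le a:=CM\delta|\log\delta|$ if $\operatorname{dist}(y,\Sigma)\le2\delta$.*

*Proof.* (a) The set $\Omega=\{V<-\eta\}$ is open and bounded, and we may assume $y\in\Omega$. Let $\omega$ be the harmonic measure of $\Omega$ with pole $y$, and put
$$G=g(\cdot-y)-g*\omega.$$
This Green function is nonnegative, is subharmonic away from $y$, and vanishes a.e. outside $\Omega$. Since $V\ge-\eta$ on $\partial\Omega$, Fubini's theorem gives
$$V(y)=\int V\,d\omega+\int G\,d(\mu-\sigma)\ge-\eta-\int G\,d\sigma. \tag{3.7}$$

Fix $x\in\Sigma$. On $B(x,\delta)$, consider
$$f=\big(V+\eta+b(|\cdot-x|^2-\delta^2)\big)_+.$$
This function is subharmonic, is at most $2M$, and vanishes on $\Omega$. By (H), $\sup_{B(x,s)}f\ge\eta/2$.

For each $r\le\delta$, one of $f$ and $G$ vanishes on at least half of $B(x,r)$. Apply the sub-mean-value inequality to that function on balls of radius $9r/10$. Its supremum over $B(x,r/10)$ is then at most $0.7$ times its supremum over $B(x,r)$. Thus the *product* of the two suprema decreases by a factor $0.7<10^{-1/7}$ at every step. Iterating from $\delta/2$ down to $s$ gives
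$$\frac\eta2\,G(x)\le C(s/\delta)^{1/7}M\sup_{B(x,\delta/2)}G\le C(s/\delta)^{1/7}M\langle G\rangle_{\partial B(x,\delta)},$$
with universal constants. For $c_0$ small, $G(x)\le\frac\eta{4M}\langle G\rangle_{\partial B(x,\delta)}$.

Let $k=(g-1/\delta)_+$. Newton's theorem gives $\langle G\rangle_{\partial B(x,\delta)}-G(x)=k*\omega(x)$. Therefore
$$G\le\frac\eta{3M}\,k*\omega\qquad\text{on }\Sigma.$$
For $w\in\partial\Omega$, Newton's theorem also gives
$$k*\sigma(w)=\langle V\rangle_{\partial B(w,\delta)}-V(w)+k*\mu(w)\le M+\eta+b\delta^2\le3M.$$
Hence $\int G\,d\sigma\le\frac{\eta}{3M}\int k*\sigma\,d\omega\le\eta$, and (3.7) proves (a).

(b) By covering, it suffices to consider balls of radius $\delta$. On such a ball, either $|V|\le2M$ by (a), or the ball lies in $B(x,4\delta)$ for some $x\in\Sigma$. In the second case,
$$M+64b\delta^2-V-b|\cdot-x|^2$$
is nonnegative and superharmonic on $B(x,8\delta)$, with infimum at most $CM$ on $B(x,s)$. The weak Harnack inequality, valid in $\mathbb R^3$ for exponents below $3$, gives the claim.

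(c) By (b), if $\phi$ is smooth and supported in a ball of radius $r\ge\delta$, then
$$\Big|\int\phi\,d(\sigma-\mu)\Big|=\frac1{4\pi}\Big|\int V\Delta\phi\Big|\le CMr^3\|\Delta\phi\|_\infty. \tag{3.8}$$
In particular, balls of radius $16\delta$ have $(\sigma+\mu)$-mass at most $CM\delta$.

Choose $x\in\Sigma$ with $|x-y|\le2\delta$. Then $\nabla u(y)-\nabla u(x)=\int\phi\,d(\mu-\sigma)$, where $\phi(w)=\widehat{y-w}-\widehat{x-w}$. We have $|\phi|\le2$ and
$$|D^j\phi(w)|\le C\delta|w-x|^{-1-j}\qquad\text{for }|w-x|\ge4\delta,\quad j\le2.$$
Use a smooth dyadic partition of unity centered at $x$. The innermost piece contributes at most $CM\delta$. By (3.8), so does each of the $O(|\log\delta|)$ pieces out to radius $\delta^{-2}$. The remainder contributes at most $C\delta^3\le CM\delta$. ∎

### 3.3. The comparison function

We now turn (2.1) into a minimum principle. Continue to assume (H). Let $\mathcal O=\{\operatorname{dist}(\cdot,\Sigma)>2\delta\}$ and
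$$Y_z(y)=|y-z|^2\big(V(y)+3\eta\big)-2(y-z)\cdot\nabla u(y)+a^2/\eta.$$
This function is continuous on $\overline{\mathcal O}$. Direct differentiation gives $\Delta Y_z=|y-z|^2\Delta V-2V+18\eta$. Lemma 3.1 therefore implies
$$\Delta Y_z\le-4\pi|y-z|^2\mu+22\eta\ \text{ in }\mathcal O,\qquad Y_z\ge0\ \text{ on }\partial\mathcal O. \tag{3.9}$$
The minimum principle for $Y_z+4\eta(R^2-|y|^2)$ yields
$$Y_z\ge-4\eta R^2-2\sup_{|y|=R}\big((y-z)\cdot\nabla u(y)\big)_+\qquad\text{in }\mathcal O\cap B_R. \tag{3.10}$$

Lower bounds on $Y_z$ give upper bounds on $V$.

**Lemma 3.2.** *Let $0<h\le\ell$ and $H\ge0$. Suppose that $\mu\le\mu^*$ on $B(x_0,\ell)$, and that $Y_z\ge-H$ on $\mathcal O\cap B(x_0,\ell)$ for all $z\in B(x_0,2\ell)$. Then*
$$V(x_0)\le2\mu^*\ell^2+\frac{3Mh}\ell+\frac{H+a^2/\eta}{h\ell}.$$

*Proof.* For $y\in\mathcal O\cap B(x_0,\ell)$, take $z=y-h\,\widehat{\nabla u(y)}$. This gives
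$$2h|\nabla u(y)|\le4Mh^2+H+a^2/\eta.$$
The same bound holds outside $\mathcal O$, because $2ha\le\eta h^2+a^2/\eta$. By the sub-mean-value inequality and the divergence theorem,
$$V(x_0)-2\mu^*\ell^2\le\langle V\rangle_{B(x_0,\ell)}\le\frac3{2\ell}\sup_{B(x_0,\ell)}|\nabla u|.$$
Combining the two displays proves the lemma. ∎

### 3.4. Almost stable measures

For $0<\zeta\le1$, set
$$\mathcal T_\zeta(\rho)=\int_0^\infty\min\{r,\zeta^{-1}\}^2\,m(r)^2\,dr.$$

**Proposition 3.3.** *Let $\rho\in\mathcal P_1$ satisfy $\mathcal T_\zeta(\rho)\le A$. Suppose that, outside a set of $\rho$-measure at most $\zeta$,*
$$|\nabla u(x)|\le\zeta\qquad\text{and}\qquad\langle V\rangle_{B(x,\zeta)}\ge-\zeta.$$
*Then $E(\rho)\le C(\mu,A)\,\zeta^{1/440}$.*

*Proof.* By (3.2), $E(\rho)\le C+C\int_0^\infty m^2\,dr\le C$. We may therefore assume that $\lambda=\zeta^{1/440}$ is small. Monotonicity of $m$ gives
$$m(r)\le Cr^{-3/2}\qquad\text{for }r\le\zeta^{-1}. \tag{3.11}$$

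Choose a compact set $\Sigma$ on which both inequalities hold and for which $\rho(\Sigma^c)\le2\zeta$. Let $\sigma=\rho|_\Sigma$, with potentials $u_\sigma$ and $V_\sigma$. Then $V_\sigma\ge V$ and $|\nabla u_\sigma-\nabla u|\le2\zeta$. Thus (H) holds with
$$M=\|g*\mu\|_\infty,\qquad\eta=\lambda^{30},\qquad\delta=\lambda^{19},\qquad s=\zeta.$$
For these values, $a^2/\eta\le\lambda^6$.

Let $R=\lambda^{-12}$. For $|y|=R$, we use (3.4), (3.11) and $|\widehat{y-w}-\hat y|\le2\min\{1,|w|/R\}$ to obtain
$$y\cdot\nabla u_\sigma(y)\le CR^{-1/2},\qquad|\nabla u_\sigma(y)|\le CR^{-1}.$$
By (3.10), $Y_z\ge-C\lambda^6$ in $\mathcal O\cap B_R$ whenever $|z|\le2\lambda^{-2}$. Lemma 3.2, with $\ell=\lambda$ and $h=\lambda^3$, gives $V_\sigma\le C\lambda^2$ on $B_{\lambda^{-2}}$. By (3.1), the same bound holds elsewhere.

Hence (H) also holds with $M=C\lambda^2$. Lemma 3.1(b) gives
$$\|V\|_{L^2(B_{1/\lambda})}\le\|V_\sigma\|_{L^2(B_{1/\lambda})}+C\zeta\lambda^{-1/2}\le C\lambda^{1/2}.$$

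Outside $B_{1/\lambda}$, use $V=\int\Phi_w\,d(\mu-\rho)$ and (3.2). The measure $\mu$ and the part of $\rho$ in $\{|w|\le\zeta^{-1}\}$ have bounded first moments. They contribute at most $C\lambda^{1/2}$ to the $L^2$ norm. The squared norm of the remaining contribution is at most
$$4\pi\Big(\zeta^{-1}m(\zeta^{-1})^2+\int_{1/\zeta}^\infty m^2\,dr\Big)\le C\zeta^2.$$
By (3.3), $E(\rho)\le C\lambda$. ∎

## 4. Particle dynamics and quantization rates

Let $X$ be a stable configuration, $\rho$ its empirical measure and $\Sigma=\{x_1,\dots,x_N\}$. Condition (1.4) reads
$$\nabla u(x_i)=0,\qquad g*\mu(x_i)-\frac1N\sum_{j\ne i}g(x_i-x_j)\ge0.$$
The function $V+N^{-1}g(\cdot-x_i)+b|\cdot-x_i|^2$ is therefore subharmonic and nonnegative at $x_i$. Consequently,
$$\langle V\rangle_{B(x_i,s)}\ge-\frac3{2Ns}-bs^2\qquad\text{for all }s>0. \tag{4.1}$$
By (3.6), $m(r)\le Cr^{-2}$. Thus $\mathcal T_\zeta(\rho)$ and $E(\rho)$ are bounded uniformly in $\zeta$, $N$ and $X$. For the upper bounds, it suffices to consider large $N$.

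### 4.1. Bounded targets

*Proof of Theorem 1.3, part 1.* By (4.1), Proposition 3.3 applies with $\zeta=2N^{-1/2}$. ∎

### 4.2. The optimal exponent

*Proof of Theorem 1.3, part 2.* For the lower bound, fix a cube on which $\mu$ is bounded below. For any $N$-point configuration, this cube contains $N$ disjoint particle-free balls of radius $r=cN^{-1/3}$. Testing $\Delta V=-4\pi\mu$ against a bump function gives $\int_BV^2\ge cr^7$ on each of them. Hence $\inf\mathcal E_N\ge cN^{-4/3}$.

For the upper bound, fix $0<\vartheta<1/100$ and set
$$M=\max\{\sup V,\ N^{-2/3+50\vartheta}\},\qquad\eta=MN^{-3\vartheta},\qquad\delta=N^{-1/3},\qquad s=N^{-1/3-43\vartheta}.$$
Then $M\le C$ and $\eta\ge N^{-2/3+47\vartheta}$. By (4.1), condition (H) holds with $\sigma=\rho$ for large $N$. Moreover,
$$a^2/\eta\le M^2N^{-\vartheta}. \tag{4.2}$$
In this proof, $\lesssim$ denotes an inequality up to a factor $N^{o(1)}$ independent of $X$.

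*Step 1: far-field estimates proportional to $M$.* Since $\mu$ has all moments, we can choose $1\le S=N^{o(1)}$ with $\int_{|w|>S}|w|^2\,d\mu\le1/N$. Let $\chi$ be a standard cutoff, equal to one on $B_S$ and supported in $B_{2S}$. Put $\rho'=(1-\chi)\rho$ and $\mu'=(1-\chi)\mu$. By (3.8),
$$\Big|\int F\chi\,d(\rho-\mu)\Big|\lesssim M\|F\|_{C^2(B_{2S})}. \tag{4.3}$$
Taking $F=1$ shows that $\rho'$ has mass $\lesssim M$.

For $|x|\ge4S$, the function $\Gamma(x,\cdot)$ vanishes to second order at the origin, and $\|\Gamma(x,\cdot)\|_{C^2(B_{2S})}\lesssim|x|^{-2}$. If $x$ is a particle, criticality, (3.4) and (4.3) give $\int\Gamma(x,w)\,d\rho'(w)\lesssim M|x|^{-2}$. We integrate over $|x|>r$ and use (3.5), obtaining $m(r)\lesssim Mr^{-2}$ for $r\ge4S$. With $R=N^\vartheta$, it follows that
$$\int\big(1+|w|+\min\{|w|^2,R^2\}\big)\,d(\rho'+\mu')\lesssim M. \tag{4.4}$$

Split $\rho-\mu=\chi(\rho-\mu)+\rho'-\mu'$. Apply (4.3) and (4.4) to $\Gamma(y,w)$ and to $\widehat{y-w}-\hat y$. This gives
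$$|y\cdot\nabla u(y)|+|\nabla u(y)|\lesssim M/R\qquad\text{for }|y|=R. \tag{4.5}$$
The same splitting, with $g*\mu'\le CN^{-2/3}$, gives
$$V(x)\le N^{o(1)}M/|x|+CN^{-2/3}\qquad\text{for }|x|\ge4S. \tag{4.6}$$

Finally, apply the splitting to $V=\int\Phi_w\,d(\mu-\rho)$. For $|x|\ge4S$, the cutoff part is $\lesssim M|x|^{-2}$ in absolute value. The other part has $L^2$ norm $\lesssim M$ by (3.2) and (4.4). Together with Lemma 3.1(b) on $B_{4S}$, this proves
$$E(\rho)\lesssim M^2. \tag{4.7}$$

*Step 2: the maximum of $V$.* We claim that $\sup V<M$ for large $N$. Otherwise $V(x_0)=M$ at some point $x_0$, since $V$ is upper semicontinuous and vanishes at infinity. By (4.6), $|x_0|\lesssim1$. By (3.10) and (4.5), for all $z\in B(x_0,1)$,
$$Y_z\ge-H_0\ \text{ in }\mathcal O\cap B_R,\qquad\text{where }H_0\lesssim MN^{-\vartheta}. \tag{4.8}$$

Set
$$L=N^{-\vartheta/4},\qquad\mu^*=\sup_{B(x_0,L)}\mu,\qquad\ell=\frac1{12}\min\big\{L,\sqrt{M/\mu^*}\big\},\qquad h=\frac\ell{12}.$$
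The first two terms in Lemma 3.2 sum to at most $M/2$. Thus every $H$ admissible in that lemma satisfies
$$M\ell^2\le C(H+a^2/\eta). \tag{4.9}$$

If $\mu^*L^2\le M$, take $H=H_0$. Then (4.2) and (4.9) give $N^{-\vartheta/2}\lesssim N^{-\vartheta}$, a contradiction.

Suppose instead that $\mu^*L^2>M$. Then $\mu^*\ge1/N$. Since $\mu^{\vartheta/8}$ is Lipschitz and $L=o(N^{-\vartheta/8})$, we have $\mu\ge\mu^*/2$ on $B(x_0,L)$. We use this lower bound to improve (4.8).

Fix $z\in B(x_0,2\ell)$ and write $r=|y-z|$. Let $r_0^2=20\eta/\mu^*$, so that $r_0<L/4$. The $C^{1,1}$ function
$$Q=\frac{\mu^*}{10}\Big[(r_0^2-r^2)_+^2+(r^2-L^2/16)_+^2\Big]$$
satisfies $\Delta Q=2\mu^*r^2-24\eta$ for $r<r_0$, and $\Delta Q\le2\mu^*r^2$ for $r>r_0$. In both regions,
$$\Delta Q\le2\pi\mu^*r^2-22\eta.$$
By (3.9), $Y_z+Q$ is superharmonic in $\mathcal O\cap B(z,L/2)$ and nonnegative on $\partial\mathcal O$. It is also nonnegative on the remaining boundary, because there
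$$Q\ge c\mu^*L^4\ge cMN^{-\vartheta/2}\ge H_0.$$
Hence $Y_z\ge-Q\ge-40\eta^2/\mu^*$ in $\mathcal O\cap B(z,L/4)$.

Since $3\ell\le L/4$, we may take $H=40\eta^2/\mu^*$ in (4.9). By (4.2),
$$M^2\le C(\eta^2+\mu^*a^2/\eta)=o(M^2).$$
This contradiction proves the claim.

Therefore $M=N^{-2/3+50\vartheta}$, and (4.7) gives $E(\rho)\le N^{-4/3+101\vartheta}$ for large $N$. Choose $\vartheta$ with $101\vartheta\le\kappa$. ∎

### 4.3. Convergence of trajectories

*Proof of Corollary 1.4.* System (1.2) is $\dot X=-N\nabla\mathcal E_N(X)$. By [RSW, Theorem 1.5], each collision-free trajectory is global and remains in a compact set of collision-free configurations.

If $\mu$ is analytic, then so is $K*\mu$, because $\Delta^2(K*\mu)=8\pi\mu$. Łojasiewicz's theorem on precompact analytic gradient trajectories gives convergence to a critical point.

If $\mu$ is semialgebraic, then $\int|x-y|\mu(y)\,dy$ is the volume of a semialgebraic family of sets. Such volumes are definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ [CLR]. Precompact gradient trajectories of $C^1$ definable functions have finite length [K, Theorem 2], so convergence follows in this case too.

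The time-one map is a $C^1$ self-map of the collision-free configurations, with invertible differential. At a critical point where $D^2\mathcal E_N$ has a negative eigenvalue, this differential has an eigenvalue greater than one. By [LPPSJR, Theorem 2], the initial conditions converging to such fixed points form a null set. For every other initial condition, the limit has nonnegative Hessian and satisfies (1.4). ∎

## 5. Long-time convergence

The solution of (1.1) is the law of
$$dX_t=-\nabla u_t(X_t)\,dt+\sqrt{2\varepsilon}\,dW_t.$$
For $\varepsilon=0$, it is constructed in [RSW, Section 3]. The same construction applies for $\varepsilon>0$, since additive noise enters neither the Jacobian equation nor the equation for the difference of synchronously coupled characteristics.

The drift is bounded by $2$ and is Lipschitz in space, locally uniformly in time. Since $V_t\le\|g*\mu\|_\infty$, the density and energy estimates read
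$$\|\rho_t\|_\infty\le e^{Ct}\|\rho_0\|_\infty,\qquad\frac d{dt}E(\rho_t)=-\mathscr D(t)+2\varepsilon\int V_t\,d\rho_t\le-\mathscr D(t)+C\varepsilon. \tag{5.1}$$

We first control the tails on average.

**Lemma 5.1.** *If $T^{-1}+\varepsilon\le\zeta^2\le1$, then $\int_0^T\mathcal T_\zeta(\rho_t)\,dt\le CT$.*

*Proof.* Let
$$\psi(x)=\int_1^\infty\min\{r,\zeta^{-1}\}^2(|x|-r)_+\,dr.$$
Then $0\le\psi\le\zeta^{-2}|x|^2$ and $\Delta\psi\le3\zeta^{-2}$. Testing (1.1) against $\psi$ and using (3.6), we find
$$\frac d{dt}\int\psi\,d\rho_t\le-\frac18\mathcal T_\zeta(\rho_t)+C+3\varepsilon\zeta^{-2}.$$
Integrate in time and use $\mathcal M_2(\rho_0)<\infty$. ∎

The next lemma shows that a slowly moving solution is almost stable. Volume expands wherever $V<0$, so a bounded density cannot remain there for long.

**Lemma 5.2.** *Let $\zeta$ be sufficiently small in terms of $\mu$ and $A$, and let $\tau\ge\zeta^{-2}\log(e+\|\rho_{t_0}\|_\infty)$. Suppose that*
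$$\mathcal T_\zeta(\rho_{t_0})\le A,\qquad\mathscr D(t_0)\le\zeta^4,\qquad\int_{t_0}^{t_0+\tau}\sqrt{\mathscr D}\,dt+\sqrt{\varepsilon\tau}\le A\zeta^6.$$
*Then $E(\rho_{t_0})\le C(\mu,A)\,\zeta^{1/440}$.*

*Proof.* Let $I=[t_0,t_0+\tau]$. The last hypothesis gives
$$\mathbb E\sup_{t\in I}|X_t-X_{t_0}|\le C\zeta^6. \tag{5.2}$$
In particular, $W_1(\rho_t,\rho_{t_0})\le C\zeta^6$ on $I$.

Put $\overline V_t(x)=\langle V_t\rangle_{B(x,\zeta)}$. This is the convolution of $\mu-\rho_t$ with a $\zeta^{-2}$-Lipschitz kernel, and $V_t\le\overline V_t+b\zeta^2$. Let $\mathcal B=\{\overline V_{t_0}<-\zeta\}$, and let $\mathcal U$ be its $\zeta^4$-neighborhood. Then
$$V_t\le-\zeta+C\zeta^2\le-\zeta/2\qquad\text{on }\mathcal U,\quad t\in I.$$
Since $g*\rho_{t_0}\ge\zeta/2$ on $\mathcal U$, the weak $L^3$ bound for Newtonian potentials gives $|\mathcal U|\le C\zeta^{-3}$.

Fix the Brownian increments on $I$; they are independent of $X_{t_0}$. The flow map from $t_0$ to $t_0+\tau$ is injective, with Jacobian $\exp(-2\int_IV_t(X_t)\,dt)$. Along paths that stay in $\mathcal U$, the Jacobian is at least $e^{\zeta\tau}$. The starting points of those paths therefore have Lebesgue measure at most $|\mathcal U|e^{-\zeta\tau}$.

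By (5.2), the probability of starting in $\mathcal B$ and leaving $\mathcal U$ is at most $C\zeta^2$. Thus
$$\rho_{t_0}(\mathcal B)\le C\zeta^2+C\zeta^{-3}\|\rho_{t_0}\|_\infty e^{-\zeta\tau}\le C\zeta^2.$$
Also, $\rho_{t_0}(\{|\nabla u_{t_0}|>\zeta\})\le\zeta^2$. Proposition 3.3 now applies. ∎

*Proof of Theorem 1.5.* By (5.1), $E(\rho_T)+\int_0^T\mathscr D\,dt\le C$ when $\varepsilon T\le1$. To prove (1.5), we may therefore assume that
$$\zeta=(\Lambda_T^2/T+\varepsilon T)^{1/16}$$
is small. Set $\tau=\Lambda_T\zeta^{-2}$. Then
$$\tau\le\zeta^6\sqrt T\le T/2,\qquad T^{-1}+\varepsilon\le\zeta^{16}.$$
By Lemma 5.1 and averaging, there is $t_0\in[0,T/2]$ such that
$$\mathcal T_\zeta(\rho_{t_0})\le C,\qquad\mathscr D(t_0)\le C/T,\qquad\int_{t_0}^{t_0+\tau}\mathscr D\,dt\le C\tau/T.$$
By Cauchy–Schwarz, the hypotheses of Lemma 5.2 hold. Hence
$$E(\rho_T)\le E(\rho_{t_0})+C\varepsilon T\le C\zeta^{1/440},$$
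which is (1.5).

For part 1, rescale both space and time by $\varepsilon$. The rescaled equation has unit diffusivity and drift bounded by $2$. Its fundamental solution at unit time is bounded by a universal constant [A]. Thus $\|\rho_t\|_\infty\le C\varepsilon^{-3}$ for $t\ge\varepsilon$, and (5.1) covers earlier times.

In part 2, the first criterion follows from (1.5). Suppose instead that the trajectory has finite length, and fix a small $\zeta$. For large $T$, choose $t_0\in[T/2,T]$ with $\mathcal T_\zeta(\rho_{t_0})\le C$ and $\mathscr D(t_0)\le C/T$. We also have $\int_{t_0}^\infty\sqrt{\mathscr D}\,dt\le\zeta^6$. Lemma 5.2 gives $\lim_{t\to\infty}E(\rho_t)\le C\zeta^{1/440}$. Let $\zeta\downarrow0$. ∎

## 6. Further questions and directions

The main remaining question in $\mathbb R^3$ is whether every inviscid solution converges to the target. By Theorem 1.5, a counterexample with data in $\mathcal P_2\cap L^\infty$ would need infinite length. Its running maximum density would also have to grow at least like $e^{c\sqrt T}$. The arguments above do not exclude such motion among singular critical points.

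For particles, it would be natural to remove the factor $N^\kappa$ in Theorem 1.3 and to find the exponent for discontinuous densities. The universal exponents in Theorems 1.3 and 1.5 have not been optimized.

Finally, the proof of rigidity uses $d+q\le4$ through the domination principle, which fails for Riesz kernels of order greater than two. We make no claim outside this range.
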